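# A Higman embedding theorem for fundamental groups of Peano continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the fundamental group the quotient topology from the loop space. We determine exactly which $T_1$ groups are closed subgroups of fundamental groups of Peano continua. They are the quotients of Polish spaces whose group operations are sequentially continuous. In particular, one two-dimensional Peano continuum has a $T_1$ fundamental group containing every Polish group as a closed subgroup. We answer three questions of Brazas and Fabel on separation axioms; one of the answers is that the Hawaiian earring group is not regular. We also characterize the Peano continua whose fundamental groupoid has continuous composition.

## 1. Introduction

For a pointed space $X$, let $\pi_1^q(X)$ be the fundamental group with the quotient topology induced by $q\colon\Omega X\to\pi_1(X)$. The loop space $\Omega X$ has the compact-open topology. Let $\Pi_1^q(X)$ be the fundamental groupoid, topologized in the same way. Inversion and translations in $\pi_1^q(X)$ are continuous, but multiplication need not be.

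Ramos, de Queiroz, de Oliveira and de Veras [RQOV] identify $\Pi_1^q(X)$ with the arrow space of their universal presentation of computational paths, and study when its composition is continuous. Behind this lies a basic problem: which topologies can these quotients carry? The central case is that of *Peano continua*, the compact, connected, locally connected metrizable spaces.

### Previous results

Let $X$ be a Peano continuum.

- If $X$ is semilocally simply connected, then $\pi_1^q(X)$ is discrete [CM] and $\Pi_1^q(X)$ is a topological groupoid [HHK].
- For the Hawaiian earring, $\pi_1^q$ is Hausdorff but is not a topological group (Fabel [Fa11]).
- Brazas and Fabel [BF] proved that $\pi_1^q(X)$ is $T_1$ exactly when $X$ is homotopically path-Hausdorff. They also proved that open normal subgroups separate points exactly when $X$ is $\pi_1$-shape injective. So $\pi_1^q(X)$ is totally disconnected when $X$ is one-dimensional or planar.

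The known realization theorems leave the class of Peano continua. Brazas realized topologized free groups by suspensions, including a $T_1$ non-Hausdorff group arising from a non-regular space [Br11]. He also realized every topological group using a modified topology on $\pi_1$, on spaces that need not be compact or locally connected [Br13]. Virk realized every countable abstract group by a continuum that need not be locally connected [Vi].

Brazas and Fabel [BF] asked the following, and called Q1 "a fundamental open question".

- **Q1.** If $X$ is compact metric and $\pi_1^q(X)$ is $T_1$, must it be $T_4$?
- **Q2.** If $X$ is a Peano continuum and $\pi_1^q(X)$ is $T_1$, must it be Hausdorff?
- **Q3.** Is there a Peano continuum that is not $\pi_1$-shape injective but has Hausdorff $\pi_1^q$?

### New results

Call a group $K$ with a $T_1$ topology **admissible** if

- as a space, $K$ is a quotient of a Polish space, and
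- $x_n\to x$ and $y_n\to y$ imply $x_ny_n^{-1}\to xy^{-1}$.

Every Polish group is admissible. An admissible group need not be a topological group.

**Theorem A.** *For a group $K$ with a $T_1$ topology, the following are equivalent.*

1. *$K$ is admissible.*
2. *$K$ is topologically isomorphic to a closed subgroup of $\pi_1^q(X)$ for some Polish space $X$.*
3. *$K$ is topologically isomorphic to a closed subgroup of $\pi_1^q(X)$ for some Peano continuum $X$ of dimension at most two.*

In (2) and (3) the whole group $\pi_1^q(X)$ is automatically $T_1$. The dimension bound is optimal, since $\mathbb R$ is admissible and connected. Passing to subgroups is necessary, since a countable fundamental group of a Peano continuum is finitely generated [Sh].

**Corollary B.**

1. *There is a two-dimensional Peano continuum whose group $\pi_1^q$ is $T_1$ and contains every Polish group as a closed subgroup.*
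2. *Up to homeomorphism, the closed subspaces of the $T_1$ groups $\pi_1^q(X)$, for Peano continua $X$, are exactly the quotients of Polish spaces by closed equivalence relations.*
3. *There is a two-dimensional Peano continuum whose group $\pi_1^q$ is $T_1$ but not Hausdorff.*

An equivalence relation on $M$ is called closed if it is a closed subset of $M\times M$. Part (3) answers Q2. The next theorem answers Q1 and Q3.

**Theorem C.**

1. *The group $\pi_1^q$ of the Hawaiian earring is not regular.*
2. *Some Peano continuum that is not $\pi_1$-shape injective has a Polish topological group as its $\pi_1^q$.*

Part (1) contradicts the assertion in the preprint [Fa20] that this group is zero-dimensional. Its proof in Section 5 is short and can be checked on its own. No other result here depends on it.

Finally, we characterize continuity of composition. A *$k_\omega$-space* is a Hausdorff space that is the inductive limit of an increasing sequence of compact subspaces.

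**Theorem D.** *Let $X$ be a Peano continuum and $G=\pi_1^q(X)$. The following are equivalent.*

- (a) *$\Pi_1^q(X)$ is a topological groupoid.*
- (b) *$G$ is a topological group.*
- (c) *$G/\overline{\{1\}}$ is metrizable or is a $k_\omega$-space.*
- (d) *$q\times q$ is a quotient map.*
- (e) *The map from composable pairs of paths to composable pairs in $\Pi_1^q(X)\times\Pi_1^q(X)$ is a quotient map.*

Condition (e) is the "product-quotient compatibility" of [RQOV] for the universal presentation. They prove (e)⇒(a) and do not assert the converse. Sufficient conditions of type (c) appear in [BF]. We deduce the necessity of (c) from a theorem of Banakh and Zdomskyy [BZ].

### Method

The proof of Theorem A follows the plan of Higman's embedding theorem [Hi], including his "rope trick". It uses Diophantine equations in the spirit of Valiev's proof of that theorem; see [LS, Chapter IV]. Peano continua replace finite presentations, and closed subsets of $\mathbb Z^{\mathbb N}$ replace recursively enumerable sets.

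Compactness is possible because the Baire space $\mathbb Z^{\mathbb N}$ is the fundamental group of the compact infinite torus. The main new task is to keep every subgroup in the construction closed.

## 2. Sequences and free constructions

### Convergence spaces

A *convergence space* is a set with a relation $x_n\to x$ satisfying three axioms:

- constant sequences converge to their value;
- subsequences inherit limits;
- $x_n\to x$ whenever every subsequence has a further subsequence converging to $x$.

It is *separated* if limits are unique. **In Sections 2–4, "closed" and "continuous" refer to sequences**, and products carry coordinatewise convergence.

A *closed embedding* is a continuous injection $f$ such that $f(a_n)\to b$ implies $a_n\to a$ for some $a$ with $f(a)=b$. In a topological quotient of a metrizable space, sequentially closed sets are closed. For maps between such spaces, these notions therefore agree with the topological ones.

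A *convergence group* is a group with a convergence for which $(x,y)\mapsto xy^{-1}$ is continuous. It is separated exactly when $\{1\}$ is closed. Indeed, if $x_n\to x$ and $x_n\to y$, then $1=x_nx_n^{-1}\to xy^{-1}$. In particular, admissible groups are separated convergence groups.

A continuous surjection $p\colon M\to Y$ is an *s-quotient* if, whenever $y_n\to y$, some subsequence has the form $p(m_k)$ with $m_k\to m$ and $p(m)=y$. A surjection from a convergence space onto a set is an s-quotient for exactly one convergence on that set, the *quotient convergence*. Passing repeatedly to subsequences gives the following facts.

- Composites and finite products of s-quotients are s-quotients.
- A map out of $Y$ is continuous exactly when its composite with $p$ is.
- $Y$ is separated exactly when the relation $p(m)=p(m')$ is closed.

**Lemma 2.1.** *Let $M$ be metrizable, and let $p\colon M\to Y$ be a topological quotient map whose equivalence relation is closed. Then $Y$ is $T_1$ and $p$ is an s-quotient.*

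*Proof.* The fibres are closed, so $Y$ is $T_1$. Let $y_n\to y$. If $y_n=y$ infinitely often, use a constant lift. Otherwise we may assume $y_n\ne y$ for all $n$.

The set $A=\{y_n:n\in\mathbb N\}$ is then not closed. So there is a sequence $m_k\to m$ with $p(m_k)=y_{n_k}$ and $p(m)\notin A$. Since fibres are closed, $n_k\to\infty$, and we may take $n_k$ increasing.

The saturation of the compact set $\{m,m_1,m_2,\dots\}$ is closed, because the relation is closed. Hence $\{p(m),y_{n_1},y_{n_2},\dots\}$ is closed and contains $y$. Thus $p(m)=y$. ∎

For a pointed metrizable space $X$, write $G(X)$ for $\pi_1(X)$ with the quotient convergence from $\Omega X$. It is a convergence group, and $G(X\times Y)=G(X)\times G(Y)$. Lemma 2.1 gives:

$$\text{If $G(X)$ is separated, then $\pi_1^q(X)$ is $T_1$ and has the same convergence as $G(X)$.}\tag{1}$$

*Proof of (3)⇒(2)⇒(1) in Theorem A.* The first implication is trivial. Assume (2). Then $\{1\}$ is closed in $\pi_1^q(X)$, so the relation $[\alpha\bar\beta]=1$ is closed in $\Omega X\times\Omega X$. Hence $G(X)$ is separated, and the operations of $\pi_1^q(X)$ are sequentially continuous. The set $q^{-1}(K)$ is closed in the Polish space $\Omega X$, and $q$ restricts to a quotient map from it onto $K$. ∎

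### Word convergence

Suppose a group $G$ is generated by homomorphic images of finitely many convergence groups and by images of finitely many convergence spaces. A single generator counts as a one-point space. The *alphabet* is the disjoint union of these groups, these spaces, and formal inverse copies of the spaces.

A sequence of words converges if it eventually has the length of the limit word and converges letter by letter. The resulting quotient convergence on $G$ is *word convergence*. It makes $G$ a convergence group, and it has two immediate properties.

- **(W1)** A homomorphism from $G$ to a convergence group is continuous if it is continuous on letters.
- **(W2)** A continuous homomorphism from a convergence group to $G$ is an s-quotient if every convergent sequence of letters has a subsequence that lifts together with its limit.

In particular, a group of letters that itself carries word convergence may be replaced by its own alphabet.

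We give word convergence to the following groups.

- The free product $A*B$ of separated convergence groups.
- The HNN extension $B*_\theta=\langle B,t\mid t^{-1}at=\theta(a),\ a\in A\rangle$. Here $B$ is separated, $A\le B$ is closed, and the homomorphism $\theta\colon A\to B$ is a closed embedding.
- The free group $\operatorname{Fr}(S)$ on a separated convergence space $S$.

A *reduction* of a word is one of these moves:

- delete a letter $1$;
- multiply two adjacent letters from the same group;
- cancel an adjacent pair $x^{\pm1}x^{\mp1}$ with $x=t$ or $x\in S$;
- replace $t^{-1}at$ by $\theta(a)$, or $t\theta(a)t^{-1}$ by $a$.

A word is *reduced* if no reduction applies.

**Lemma 2.2.** *The following hold for each of the three constructions.*

1. *If $g_n\to g$, then along a subsequence the $g_n$ are represented by reduced words that converge to a word representing $g$. The limit word need not be reduced.*
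2. *The group is separated, and the inclusions of $A$, $B$ or $S$ are closed embeddings.*
3. *If $O\subseteq S$ is closed, then $\operatorname{Fr}(O)\to\operatorname{Fr}(S)$ is a closed embedding.*

*Proof.* Consider all convergent sequences of words that represent a subsequence of $(g_n)$ and whose limit represents $g$. Choose one whose limit has least length.

Suppose infinitely many of its words are not reduced. Along a subsequence, the same kind of reduction applies at the same position. The condition for that reduction is closed, so it also applies to the limit. The shortened words converge to the shortened limit, because multiplication, $\theta$ and $\theta^{-1}$ are continuous. This contradicts minimality and proves (1).

By the normal form theorems and Britton's lemma [LS, Chapter IV], the only reduced word for $1$ is empty. The only reduced word for a nontrivial element of $A$, $B$ or $S$ is that single letter. The reduced word of an element of $\operatorname{Fr}(O)$ uses only letters from $O^{\pm1}$. Applying (1) to every subsequence now gives (2) and (3). ∎

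**Lemma 2.3.** *Let $L_1,\dots,L_m$ be closed subgroups of a separated convergence group $B$. Give $S=\bigsqcup_i B/L_i$ the quotient convergence. Then*
$$\langle B,u_1,\dots,u_m\mid [u_i,L_i]=1\rangle\ \cong\ \operatorname{Fr}(S)\rtimes B,$$
*with word convergence on the left and product convergence on the right. This group is separated.*

*Proof.* The space $S$ is separated because the $L_i$ are closed. The action $B\times S\to S$ is continuous because products of s-quotients are s-quotients. So the right side is a separated convergence group.

Send $u_i$ to the basis element $L_i\in B/L_i$. In the other direction, send the basis element $bL_i$ to $bu_ib^{-1}$. Together with the identity of $B$, these rules define mutually inverse homomorphisms. Both are continuous by (W1). ∎

## 3. Peano groups

A *Peano group* is a convergence group $G(X)$ with a specified pointed Peano continuum $X$. Finite products of Peano groups are Peano groups.

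Let $M$ be a compact connected manifold and $J$ a countable set. Then $G(M^J)=\pi_1(M)^J$, a product of discrete groups. Indeed, choosing one loop for each element of $\pi_1(M)$ gives a continuous section of $\Omega(M^J)\to\pi_1(M)^J$. In particular, $\mathbb Z^J=G((S^1)^J)$ is a Peano group.

Call a homomorphism $\alpha\colon\mathbb Z^J\to G(X)$ *toral* if
$$\alpha[\gamma]=[c\cdot f\gamma\cdot\bar c]$$
for some map $f\colon(S^1)^J\to X$ and some path $c$ from the base point of $X$ to the image of the base point of the torus. The following facts are immediate.

- Trivial homomorphisms and homomorphisms from $\mathbb Z$ are toral.
- A homomorphism into a finite product is toral if its coordinates are.
- Being toral is preserved by conjugation, and by composition with homomorphisms induced by pointed maps.
- It is preserved by precomposition with an integer matrix having finitely many nonzero entries in each row, since such a matrix defines a map of tori.

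A subgroup is *torally generated* if it is generated algebraically by the images of finitely many toral homomorphisms.

**Lemma 3.1 (gluing).** *Let $B=G(Y)$ be a Peano group, and let $\alpha_j,\beta_j\colon\mathbb Z^{J_j}\to B$ be toral for $1\le j\le m$. Then*
$$\langle B,t\mid t^{-1}\alpha_j(v)t=\beta_j(v)\ \text{ for all } j,v\rangle,$$
*with word convergence, is a Peano group $G(X)$. The map $B\to G(X)$ is induced by an inclusion $Y\subseteq X$.*

The homomorphisms need not be injective, and the lemma does not assert that $G(X)$ is separated.

*Proof.* Join the base point of each torus $(S^1)^{J_j}$ to a new point $z_0$ by an arc. The result is a Peano continuum $Z$ whose fundamental group is the free product of the $\mathbb Z^{J_j}$. The given maps and paths define pointed maps $f_0,f_1\colon Z\to Y$ inducing the $\alpha_j$ and the $\beta_j$ respectively.

Attach $Z\times[0,1]$ to $Y$ by $f_0$ and $f_1$. The resulting space $X$ is a connected Hausdorff quotient of a disjoint union of two Peano continua. So it is a Peano continuum. Let $t$ be the class of the loop $\{z_0\}\times[0,1]$.

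Cover $X$ by the open sets
$$U=X\setminus(Z\times\{\tfrac12\}),\qquad U'=Z\times(0,1).$$
The set $U$ strongly deformation retracts onto $Y$. The intersection has two components, $U_0=Z\times(0,\frac12)$ and $U_1=Z\times(\frac12,1)$. The van Kampen theorem for groupoids gives the stated presentation. By (W1), word convergence implies convergence in $G(X)$.

Conversely, let $\gamma_n\to\gamma_\infty$ in $\Omega X$. Choose $0=s_0<\dots<s_l=1$ so that $\gamma_\infty$ maps the successive subintervals alternately into $U$ and $U'$, beginning and ending with $U$. For $0<i<l$, define $\epsilon_i\in\{0,1\}$ by $\gamma_\infty(s_i)\in U_{\epsilon_i}$. For large $n$, the loop $\gamma_n$ satisfies the same conditions.

Each $U_{\epsilon_i}$ is path connected and locally path connected. So we can choose paths $c_{i,n}$ from the base point to $\gamma_n(s_i)$ with $c_{i,n}\to c_{i,\infty}$ uniformly. We choose them to run vertically from $(z_0,\epsilon_i)$ into $U_{\epsilon_i}$ and then stay there. Inserting these paths and their reverses splits $\gamma_n$ into $l$ based loops, each converging as $n\to\infty$.

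The loops coming from $U$ retract to convergent sequences of loops in $Y$. A loop coming from $U'$ is the image of a path in $Z\times[0,1]$ from $(z_0,\epsilon_{i-1})$ to $(z_0,\epsilon_i)$. Its class is
$$t^{-\epsilon_{i-1}}\,[f_0\zeta_n]\,t^{\epsilon_i},$$
where $\zeta_n$ is its projection to $Z$, and $\zeta_n\to\zeta_\infty$. Thus the $[\gamma_n]$ are represented by words converging to a word for $[\gamma_\infty]$. ∎

Applying Lemma 3.1 repeatedly with $\alpha_j=\beta_j$, and then Lemma 2.3, gives the following.

**Corollary 3.2.** *Let $B$ be a separated Peano group, and let $L_1,\dots,L_m$ be closed, torally generated subgroups. Then $\operatorname{Fr}(\bigsqcup_iB/L_i)\rtimes B$ is a separated Peano group. Toral homomorphisms into $B$ remain toral in it.*

## 4. Proof of the embedding theorem

Fix an admissible group $K$, and put $V=\mathbb Z^{\mathbb N}$. Every nonempty Polish space is an open continuous image of $V$ [Ke, 7.14]. Hence there is a topological quotient map
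$$\chi\colon V\to K.$$
After a translation of $V$, we may assume $\chi(0)=1$. The map $\chi$ need not be a homomorphism. Since $K$ is separated, Lemma 2.1 shows that $\chi$ is an s-quotient. The multiplication table
$$R=\{(a,b,c)\in V^3:\chi(a)\chi(b)\chi(c)=1\}$$
is closed and nonempty.

### Step 1. Embedding $K$ in a quotient of a Peano group

Let $\Phi$ be the free group on four disjoint copies of $V$, with basis $y_{i,a}$ for $1\le i\le4$ and $a\in V$. Let $(v_1,\dots,v_4)\in V^4$ act by $y_{i,a}\mapsto y_{i,a+v_i}$. Put
$$\widehat H=\Phi\rtimes V^4,\qquad H=\Phi\rtimes V,$$
where $V\le V^4$ is the diagonal. Both are separated Peano groups by Corollary 3.2, and $H$ is a closed subgroup of $\widehat H$.

Define elements of $H$ by
$$s=y_{4,0},\qquad k_{i,a}=s^{-1}y_{i,a}\,s\,y_{i,a}^{-1}\quad(i\le3),\qquad r_{(a,b,c)}=k_{1,a}k_{2,b}k_{3,c}.$$
The subgroup $V^3=V^3\times0$ of $\widehat H$ commutes with $s$. Therefore
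$$v\,r_{v'}\,v^{-1}=r_{v+v'}\qquad(v,v'\in V^3).\tag{2}$$

**Lemma 4.1.** *There are a separated convergence group $K_1$ containing $K$ as a closed subgroup, and an s-quotient homomorphism $\psi\colon H\to K_1$ whose kernel is the normal closure of*
$$\{r_v:v\in R\}\cup\{k_{1,0},k_{2,0}\}.$$

*Proof.* Let $A\le\Phi$ be free on the $y_{i,a}$ with $i\le3$, and put $H_0=A\rtimes V$. Then $H=H_0*\langle s\rangle$. The subgroup $A$ is closed in $B=K*H_0$. Define a continuous homomorphism
$$\theta\colon A\to B,\qquad\theta(y_{i,a})=\chi(a)\,y_{i,a}.$$
The continuous retraction $B\to H_0$ sends $\theta(x)$ to $x$. So if $\theta(x_n)\to b$, then $x_n$ converges to some $x\in A$, and $b=\theta(x)$. Thus $\theta$ is a closed embedding.

Let $K_1=B*_\theta$, with stable letter $s$. By Lemma 2.2, it is separated and contains $K$ as a closed subgroup. The natural homomorphism $\psi\colon H\to K_1$ is continuous, and $\psi(k_{i,a})=\chi(a)$. Since $\chi$ is an s-quotient, (W2) shows that $\psi$ is one too.

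The listed elements lie in $\ker\psi$. Let $\bar H$ be the quotient of $H$ by their normal closure. If $\chi(a)\chi(c)=1$, then $(a,0,c)$ and $(0,a,c)$ lie in $R$. Hence
$$k_{1,a}=k_{2,a}=k_{3,c}^{-1}\quad\text{in }\bar H.$$
This element therefore depends only on $g=\chi(a)$; call it $k(g)$. The relations $r_v=1$ now say $k(g)k(g')=k(gg')$. So $k\colon K\to\bar H$ is a homomorphism, and $k(\chi(a))=k_{i,a}$ for $i=1,2,3$.

Together with the natural images of $H_0$ and $s$, the map $k$ defines a homomorphism $K_1\to\bar H$. It is inverse to the homomorphism induced by $\psi$. ∎

### Step 2. Describing $R$ by two orbits

Enumerate the coordinates of $V^3$, so that $R$ becomes a closed subset of $\mathbb Z^{\mathbb N}$. Let $T$ be the set of finite integer sequences that are not initial segments of members of $R$. Put
$$J=\mathbb N\sqcup(T\times\{1,2,3,4\}),\qquad W=(\mathbb Z^2)^J.$$
Write the coordinates of $W$ as $(\xi_j,\eta_j)$. Let $p\colon W\to V^3$ be the projection $w\mapsto(\xi_i)_{i\in\mathbb N}$.

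Let $O_1\subseteq W$ be defined by $\eta_j=\xi_j^2$ for all $j\in J$. Let $O_2\subseteq W$ be defined by the affine equations
$$\sum_{i=1}^m(\eta_i-2\tau_i\xi_i+\tau_i^2)=1+\sum_{l=1}^4\eta_{(\tau,l)}\qquad\text{for }\tau=(\tau_1,\dots,\tau_m)\in T.\tag{3}$$
Both sets are closed.

On $O_1$, the left side of (3) is $\sum_i(\xi_i-\tau_i)^2$. It is positive exactly when $\tau$ is not an initial segment of $p(w)$. Since $R$ is closed, Lagrange's four-square theorem gives
$$p(O_1\cap O_2)=R.\tag{4}$$

We have $O_2=w_*+W_0$, where $w_*\in O_2$ and $W_0$ is the closed subgroup of solutions of the homogeneous system. Each equation expresses $\eta_{(\tau,1)}$ as a finite integer combination of coordinates that are not of the form $\eta_{(\tau',1)}$. So $W_0$ is the image of some $\mathbb Z^{J'}$ under an integer matrix with finitely many nonzero entries in each row.

To exhibit $O_1$ as an orbit, consider the affine maps of $\mathbb Z^2$ given by
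$$\lambda(\xi,\eta)=(\xi,\eta+2\xi),\qquad\sigma(\xi,\eta)=(\xi+1,\eta+2\xi+1).$$
Then $\sigma^n(0,0)=(n,n^2)$ for all $n\in\mathbb Z$. The affine group
$$\Gamma=\mathbb Z^2\rtimes\langle\lambda\rangle=\mathbb Z^2\rtimes\langle\sigma\rangle$$
is the fundamental group of the mapping torus of $\lambda$ on the two-torus. Hence $\Gamma^J$ is a separated Peano group. It acts on $W$ coordinatewise, and contains three closed subgroups:

- the translations $W$;
- the stabilizer $\Lambda=\langle\lambda\rangle^J$ of $0$;
- the group $\Sigma=\langle\sigma\rangle^J$, for which $\Sigma\cdot0=O_1$.

Their inclusions are toral, being induced by products of maps of two-tori or circles. Multiplication $\Sigma\times W\to\Gamma^J$ is a homeomorphism, and $\Gamma^J/\Lambda=W$. By Corollary 3.2,
$$E=\operatorname{Fr}(W)\rtimes\Gamma^J$$
is a separated Peano group. Write $z_w$ for the basis element of $\operatorname{Fr}(W)$ indexed by $w$.

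### Step 3. The relators as an intersection of two subgroups

Put
$$\widehat F=\widehat H\times E,\qquad F=H\times E.$$
Then $\widehat F$ is a separated Peano group, and $F$ is closed in it. By (2), the rules $z_w\mapsto r_{p(w)}$ and $w\mapsto p(w)$ define a continuous homomorphism
$$\rho\colon\operatorname{Fr}(W)\rtimes W\to\widehat H.$$
It maps $\operatorname{Fr}(W)$ into $H$. Define subgroups of $\widehat F$ by
$$L_1=\widehat H\times\bigl(\operatorname{Fr}(O_1)\rtimes\Sigma\bigr),\qquad L_2=\{(\rho(e),e):e\in\operatorname{Fr}(O_2)\rtimes W_0\}.$$

They are closed by Lemma 2.2(3) and the continuity of $\rho$. They are also torally generated:

- $L_1$ is generated by $V^4$, the four elements $y_{i,0}$, the group $\Sigma$, and $z_0$;
- $L_2$ is generated by $\{(p(w),w):w\in W_0\}$ and the element $(r_{p(w_*)},z_{w_*})$.

Since $\Sigma\cap W$ is trivial, their intersection is
$$N=L_1\cap L_2=\{(\rho(x),x):x\in\operatorname{Fr}(O_1\cap O_2)\}\le F.$$
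By (4), the projection of $N$ to $H$ is $\langle r_v:v\in R\rangle$.

The next lemma is what will keep the final group separated.

**Lemma 4.2.** *Let $f_n\in F$. Suppose that $f_nL_1$ converges in $\widehat F/L_1$ and $f_nL_2$ converges in $\widehat F/L_2$. Then along a subsequence there are $\nu_n\in N$ such that $f_n\nu_n$ converges in $F$.*

*Proof.* Along a subsequence, write
$$f_n=g_nl_n=g_n'l_n',$$
where $g_n$ and $g_n'$ converge, $l_n\in L_1$, and $l_n'\in L_2$. Write the $E$-coordinates of $l_n$ and $l_n'$ as $\sigma_nx_n$ and $w_nx_n'$, with
$$\sigma_n\in\Sigma,\quad x_n\in\operatorname{Fr}(O_1),\quad w_n\in W_0,\quad x_n'\in\operatorname{Fr}(O_2).$$
Multiply $f_n$, $l_n$ and $l_n'$ on the right by a suitable common element of $N$. We may then assume that the reduced word of $x_n'$ does not end in a letter indexed by $O_1\cap O_2$. So there is no cancellation between the reduced words of $x_n$ and $(x_n')^{-1}$.

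The sequence $l_n(l_n')^{-1}=g_n^{-1}g_n'$ converges. Hence
$$\sigma_n\,x_n(x_n')^{-1}\,w_n^{-1}$$
converges in $E$. Its image $\sigma_nw_n^{-1}$ in $\Gamma^J$ converges, so $\sigma_n$ and $w_n$ converge. It follows that $x_n(x_n')^{-1}$ converges in $\operatorname{Fr}(W)$.

By Lemma 2.2(1), along a subsequence the reduced words of these products have constant length and converge letter by letter. Since there is no cancellation, $x_n'$ converges along a further subsequence. Then $l_n'=(\rho(w_nx_n'),w_nx_n')$ converges, and so does $f_n=g_n'l_n'$. The limit lies in the closed subgroup $F$. ∎

### Step 4. The rope trick

Put
$$P=\widehat F\times\widehat F,\qquad S=P/(L_1\times L_2),\qquad Q=\operatorname{Fr}(S)\rtimes P.$$
By Corollary 3.2, $Q$ is a separated Peano group. Write $u_a$, for $a\in S$, for the basis of $\operatorname{Fr}(S)$. Let $o\in S$ be the trivial coset, and put $u=u_o$.

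Embed $F$ diagonally as a closed subgroup of $P$. The stabilizer of $o$ in $F$ is $N$, so $u$ commutes with $N$.

For $f\in F$, let $f_H$ be its $H$-coordinate, and put $\bar f=\psi(f_H)\in K_1$. Since $\bar\nu=1$ for $\nu\in N$, there is a well-defined map
$$\kappa\colon Fo\to K_1,\qquad\kappa(fo)=\bar f.$$

**The orbit $Fo$ is closed and $\kappa$ is continuous.** To see this, suppose $f_no\to a$ in $S$. By Lemma 4.2, every subsequence has a further subsequence along which $f_n\nu_n\to f\in F$, with $\nu_n\in N$. Then $a=fo$, because $S$ is separated. Along this subsequence, $\kappa(f_no)\to\bar f=\kappa(a)$.

**Lemma 4.3.** *The subgroup $D=\langle F,u^{-1}Fu\rangle$ is closed in $Q$. There is a continuous homomorphism $\phi\colon D\to K_1$ with $\phi(f)=\bar f$ and $\phi(u^{-1}fu)=1$ for all $f\in F$.*

*Proof.* Let $D_0$ be generated by the elements $u_a^{-1}u_b$ with $a,b\in Fo$. It consists of the elements whose reduced words have the form
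$$u_{a_1}^{-1}u_{b_1}\cdots u_{a_m}^{-1}u_{b_m}\qquad(m\ge0,\ a_i,b_i\in Fo),$$
since cancellation preserves this form. By Lemma 2.2(1), $D_0$ is closed. The identity
$$u^{-1}fu=u_o^{-1}u_{fo}\,f$$
shows that $D=D_0\rtimes F$. Hence $D$ is closed.

Define $\mu\colon\operatorname{Fr}(Fo)\to K_1$ by $\mu(u_a)=\kappa(a)^{-1}$. By (W1) and Lemma 2.2(3), it is continuous for the convergence inherited from $Q$. We have
$$\mu(u_a^{-1}u_b)=\kappa(a)\kappa(b)^{-1},\qquad\kappa(fa)=\bar f\,\kappa(a).$$
Therefore $\mu(fdf^{-1})=\bar f\mu(d)\bar f^{-1}$ for $d\in D_0$. So $\phi(df)=\mu(d)\bar f$ is a continuous homomorphism on $D$. Finally,
$$\phi(u^{-1}fu)=\kappa(o)\kappa(fo)^{-1}\bar f=1.\qquad∎$$

By Lemma 4.3, the subgroup $D\times1$ is closed in $Q\times K_1$, and
$$\Theta\colon D\times1\to Q\times K_1,\qquad\Theta(d,1)=(d,\phi(d)),$$
is a closed embedding. By Lemma 2.2, the group
$$G_1=(Q\times K_1)*_\Theta$$
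is separated and contains $K_1$, hence $K$, as a closed subgroup.

We now show that $G_1$ is a Peano group. Let $G_2$, with word convergence, be generated by the Peano group $Q\times H$ and a letter $t$, subject to
$$\begin{aligned}
t^{-1}(f,1)\,t&=(f,f_H)&&(f\in F),\\
t^{-1}(u^{-1}fu,1)\,t&=(u^{-1}fu,1)&&(f\in F),\\
t^{-1}(1,1)\,t&=(1,k_{i,0})&&(i=1,2).
\end{aligned}\tag{5}$$

It suffices to impose the first two lines on subgroups that generate $F$. We take $V$, $W$, $\Lambda$, and the cyclic groups generated by $y_{1,0},\dots,y_{4,0},z_0$. On each of these, the three maps
$$f\mapsto f\in Q,\qquad f\mapsto u^{-1}fu\in Q,\qquad f\mapsto f_H\in H$$
are toral. By Lemma 3.1, $G_2=G(X)$ for a Peano continuum $X$.

The map $\mathrm{id}\times\psi$, together with $t\mapsto t$, induces a homomorphism $G_2\to G_1$. To invert it, let $\nu\in N$. Since $u^{-1}\nu u=\nu$, the first two lines of (5) give
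$$(\nu,\nu_H)=t^{-1}(\nu,1)\,t=(\nu,1)\quad\text{in }G_2.$$
Thus $(1,r_v)=1$ in $G_2$ for every $v\in R$. By the third line and Lemma 4.1, the map $Q\times H\to G_2$ factors through $Q\times K_1$.

The relations $t^{-1}(d,1)t=(d,\phi(d))$ hold in $G_2$, because they hold on generators of $D$. This gives the inverse homomorphism $G_1\to G_2$. The two word convergences agree by (W1) and (W2), since $\mathrm{id}\times\psi$ is an s-quotient.

So $G(X)\cong G_1$ is separated, and $K\to G(X)$ is a closed embedding. By (1), $\pi_1^q(X)$ is $T_1$ and has the convergence of $G(X)$. Both $K$ and $\pi_1^q(X)$ are quotients of metrizable spaces. Hence $K\to\pi_1^q(X)$ is a closed embedding in the topological sense.

### Step 5. Reduction to dimension two

We use Dranishnikov's resolution [Dr]; see also [Ch, Chapter 4]. It is a map $d$ from the two-dimensional Menger compactum onto the Hilbert cube that is $1$-soft and polyhedrally $2$-soft. This gives the following lifting property. Let $(C,C_0)$ be a compact metrizable pair with $\dim C\le1$, or the pair $(D^2,S^1)$. For any map from $C$ to the Hilbert cube, every lift through $d$ defined on $C_0$ extends to a lift on $C$.

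Embed $X$ in the Hilbert cube, and put $X'=d^{-1}(X)$, based above the base point of $X$. This space is compact and has dimension at most two. It is path connected, because paths lift with prescribed endpoints.

Put $C=(\mathbb N\cup\{\infty\})\times[0,1]$. Suppose $x_n\to x$ in $X'$. Choose paths in $X$ from $d(x)$ to $d(x_n)$ converging to the constant path. They define a map $C\to X$. Lift it with endpoints $x$ and $x_n$, and with the constant path at $x$ over $\infty$. We obtain paths from $x$ to $x_n$ whose diameters tend to zero. So $X'$ is locally connected, and hence is a Peano continuum.

Lifting maps from $C$ also shows that every convergent sequence of based loops in $X$ lifts to one in $X'$. Lifting discs shows that $d_*$ is injective on $\pi_1$. Thus $G(X')\cong G(X)$ as convergence groups, and we may replace $X$ by $X'$. This completes the proof of Theorem A. ∎

## 5. The questions of Brazas and Fabel

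### Proof of Corollary B

(1) By Uspenskij's theorem [Us], every Polish group is a closed subgroup of the Polish group of homeomorphisms of the Hilbert cube. Apply Theorem A to that group.

(2) If $\pi_1^q(X)$ is $T_1$, the homotopy relation on $\Omega X$ is closed. Restricting $q$ over a closed subspace shows that the subspace has the stated form.

Conversely, let $Z$ be a quotient of a Polish space $M$ by a closed equivalence relation. By Lemma 2.1, $M\to Z$ is an s-quotient and $Z$ is separated. By Lemma 2.2, $\operatorname{Fr}(Z)$ is a separated convergence group in which $Z$ is closed.

The words over $M\sqcup M^{-1}$ form a Polish space, and evaluation in $\operatorname{Fr}(Z)$ is an s-quotient. Its relation is therefore closed. By Lemma 2.1, the quotient topology on $\operatorname{Fr}(Z)$ is $T_1$ and induces word convergence. So $\operatorname{Fr}(Z)$ is an admissible group containing $Z$ as a closed subspace. Apply Theorem A.

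(3) By (2), it suffices to recall a standard non-Hausdorff quotient with closed relation. Let $M$ be the disjoint union of the following Polish spaces:

- for each $m$, a convergent sequence $(m,n)\to a_m$ as $n\to\infty$;
- a convergent sequence $a_m\to a$;
- the space $\mathbb N^2\cup\{b\}$, in which the points of $\mathbb N^2$ are isolated and the sets $\{b\}\cup\{(m,n):m\ge m_0\}$ form a base at $b$.

Identify points with the same name. Any two pieces overlap in a set that is closed and discrete in one of them, so the relation is closed. In the quotient, every neighbourhood of $a$ contains points $(m,n)$ with $m$ arbitrarily large. It therefore meets every neighbourhood of $b$.

In (1) and (3) the dimension is exactly two, because one-dimensional Peano continua have Hausdorff, totally disconnected $\pi_1^q$. ∎

### Proof of Theorem C(1)

The argument chains together infinitely many doubly indexed families of the kind used in [Fa11]. A related failure of regularity, for a sequential function space, was found by Schröder [Sc].

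List the circles of the Hawaiian earring $\mathbb H$ as $A_1,B_1,A_2,B_2,\dots$, with generating loops $a_j,b_j$. Let $\rho_m$ be the retraction onto $\bigcup_{j\le m}(A_j\cup B_j)$ that collapses the other circles. We use the classical fact that two loops are homotopic if their images under every $\rho_m$ are homotopic [MM].

For a strictly increasing sequence $\mathbf n=(n_1,n_2,\dots)$ of positive integers, define
$$\gamma_{\mathbf n}=\bigl(a_1^{n_1}b_{n_2}a_1^{-n_1}\bigr)\bigl(a_2^{n_2}b_{n_3}a_2^{-n_2}\bigr)\bigl(a_3^{n_3}b_{n_4}a_3^{-n_3}\bigr)\cdots.$$
The $j$th block occupies $[1-2^{1-j},1-2^{-j}]$. The blocks shrink to the base point, so this is a loop. Let $C$ be the set of all classes $[\gamma_{\mathbf n}]$.

Retraction onto $A_j\cup B_{n_{j+1}}$ sends $[\gamma_{\mathbf n}]$ to the reduced word $a_j^{n_j}b_{n_{j+1}}a_j^{-n_j}$. In particular, $1\notin C$.

An excursion of a loop away from the base point contributes at most one letter $a_j^{\pm1}$ to this word. It does so only if it covers $A_j$. Hence every loop homotopic to $\gamma_{\mathbf n}$ maps at least $2n_j$ intervals with disjoint interiors onto $A_j$.

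**The set $C$ is closed.** Let $\delta_k\to\delta$ uniformly, with $\delta_k\simeq\gamma_{\mathbf n^k}$. The $\delta_k$ are equicontinuous. By the preceding paragraph, $\sup_kn_j^k<\infty$ for each $j$. So along a subsequence, $\mathbf n^k$ converges coordinatewise to a strictly increasing sequence $\mathbf n$.

The loop $\rho_m\gamma_{\mathbf n}$ depends only on $n_1,\dots,n_{m+1}$. Sufficiently close based loops in a finite graph are homotopic. So for each $m$ and all large $k$ in the subsequence,
$$\rho_m\delta\simeq\rho_m\delta_k\simeq\rho_m\gamma_{\mathbf n^k}=\rho_m\gamma_{\mathbf n}.$$
Thus $\delta\simeq\gamma_{\mathbf n}$, and $q^{-1}(C)$ is closed.

**The closure of every open set $U\ni1$ meets $C$.** Put $n_1=1$ and $g_0=1$. Suppose $n_j$ and $g_{j-1}\in U$ have been chosen. The loops $b_m$ converge uniformly to the constant loop. Hence
$$g_{j-1}\,[a_j^{n_j}b_ma_j^{-n_j}]\longrightarrow g_{j-1}\qquad(m\to\infty).$$
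Choose $n_{j+1}>n_j$ so that
$$g_j=g_{j-1}\,[a_j^{n_j}b_{n_{j+1}}a_j^{-n_j}]\in U.$$
The class $g_j$ is represented by the first $j$ blocks of $\gamma_{\mathbf n}$, followed by a constant path. These loops converge uniformly to $\gamma_{\mathbf n}$. So $[\gamma_{\mathbf n}]\in\overline U\cap C$.

The point $1$ and the closed set $C$ therefore have no disjoint neighbourhoods. ∎

### Proof of Theorem C(2)

Let $X$ be the mapping torus of the shift on $(S^1)^{\mathbb Z}$. The proof of Lemma 3.1 applies with $Z=Y=(S^1)^{\mathbb Z}$. It gives
$$G(X)=\mathbb Z^{\mathbb Z}\rtimes\mathbb Z.$$
Here word convergence is product convergence, by (W1) and the normal form $vt^m$. By (1), $\pi_1^q(X)$ is this Polish group.

An open normal subgroup contains all elements of $\mathbb Z^{\mathbb Z}$ that vanish on a certain finite set. It also contains all their shifts. These elements generate $\mathbb Z^{\mathbb Z}$. So open normal subgroups do not separate points, and $X$ is not $\pi_1$-shape injective by the criterion of [BF] recalled in Section 1. ∎

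## 6. Continuity of composition

In this section all terms have their topological meaning. A *cs\*-network at $x$* is a family of sets with the following property. For every neighbourhood $U$ of $x$ and every sequence converging to $x$, some member lies in $U$ and contains infinitely many terms of the sequence.

**Theorem (Banakh–Zdomskyy [BZ]).** *A sequential Hausdorff topological group with a countable cs\*-network at the identity is metrizable or contains an open $k_\omega$-subgroup.*

### Proof of Theorem D

The closure $\overline{\{1\}}$ is a normal subgroup of $G$, because translations and inversion are homeomorphisms. Put $\bar G=G/\overline{\{1\}}$. The quotient map $\bar q\colon\Omega X\to\bar G$ has the closed relation $[\alpha\bar\beta]\in\overline{\{1\}}$. By Lemma 2.1, it is an s-quotient.

**(a)⇒(b).** The vertex group is closed in $\Pi_1^q(X)$. Its subspace topology is therefore the quotient topology of $G$.

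**(b)⇒(c).** The group $\bar G$ is a separable, sequential, Hausdorff topological group. Since $\bar q$ is an s-quotient, the images of a countable base of $\Omega X$ form a cs\*-network at $1$. So $\bar G$ is metrizable or has an open $k_\omega$-subgroup. Such a subgroup has countable index, and then $\bar G$ is itself a $k_\omega$-space.

**(c)⇒(d).** First, $\bar G\times\bar G$ is sequential. This is clear in the metrizable case. In the other case, compact subsets of $\bar G$ have countable networks and so are metrizable. The product of two $k_\omega$-spaces is the inductive limit of the products of their compact pieces, which proves the claim.

The map $\bar q\times\bar q$ is an s-quotient onto a sequential space. It is therefore a topological quotient map.

Now let $A\subseteq G\times G$ have closed preimage under $q\times q$. Each horizontal or vertical slice of $A$ is closed in $G$, so it is a union of cosets of $\overline{\{1\}}$. Thus $A$ is the preimage of a subset of $\bar G\times\bar G$. That subset is closed by the preceding paragraph, so $A$ is closed.

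**(d)⇒(e).** Write $I=[0,1]$ and $\Pi=\Pi_1^q(X)$. By the Hahn–Mazurkiewicz theorem, there is a surjective path $c\colon I\to X$ starting at the base point. Put $c_s(t)=c(st)$, and let
$$\Pi'=\{(s,g,s')\in I\times\Pi\times I: g\text{ runs from }c(s)\text{ to }c(s')\}.$$
This is a closed subspace of $I\times\Pi\times I$.

The product of a quotient map with the identity of a compact Hausdorff space is a quotient map. So $I\times G\times I$ is a quotient of $I\times\Omega X\times I$. Likewise, $\Pi'$ is a quotient of its preimage in $I\times X^I\times I$. It follows that
$$I\times G\times I\to\Pi',\qquad(s,g,s')\mapsto(s,[\bar c_s]\,g\,[c_{s'}],s'),$$
is a homeomorphism, since both it and its inverse are induced by continuous concatenations.

The projection $\Pi'\times\Pi'\to\Pi\times\Pi$ is a closed surjection, because $I^4$ is compact. Together with (d), this shows that the composite
$$(I\times\Omega X\times I)^2\to\Pi'\times\Pi'\to\Pi\times\Pi$$
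is a quotient map. It factors continuously through $X^I\times X^I$. Hence $X^I\times X^I\to\Pi\times\Pi$ is a quotient map. So is its restriction over the closed set of composable pairs.

**(e)⇒(a).** Concatenation of paths is continuous, so composition is continuous by (e). The other structure maps are always continuous. ∎
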